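\documentclass[reqno,12pt]{amsart}
\usepackage{mathtools,amssymb,enumerate,mathrsfs}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Ab}{\mathbf A}
\newcommand{\dd}{\mathop{}\!{\mathrm{d}}}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Corner tunneling in the equilateral triangle]{Corner tunneling and braid structure\\ in the equilateral triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{81U26, 35P15, 81Q20}
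\keywords{Magnetic Neumann Laplacian, corners, tunneling, eigenvalue crossings}

\begin{document}

\begin{abstract}
We prove a sharp semi-classical tunneling formula for the three lowest eigenvalues of the magnetic Neumann Laplacian on an equilateral triangle with constant magnetic field. We deduce that these eigenvalues cross infinitely often, the ground state being degenerate once per flux quantum. This braid structure had been predicted heuristically and observed numerically, but it was proved only after smoothing the corners. The rate and the phase of the tunneling are governed by a complex zero of the derivative of a parabolic cylinder function. The main step concerns the infinite sector of opening $\pi/3$, whose ground state is neither explicit nor positive. We show that it is simple and that it has a non-zero component on the slowest decaying edge mode.
\end{abstract}
\maketitle

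\section{Introduction}

\subsection{Corners, symmetry and flux}

Under the Neumann condition, the low lying eigenfunctions of the magnetic Laplacian concentrate at the corners of the domain. Congruent corners act as identical potential wells, and the eigenvalues that they create are separated by exponentially small gaps. With three corners the magnetic flux enters the interaction between the wells, and the gaps are expected to close again and again as the flux increases.

Let $\Omega$ be an equilateral triangle with side length $L$, centered at the origin, and let $\Ab(x)=\frac12(-x_2,x_1)$. We consider in $L^2(\Omega)$ the operator
\[
 \mathscr L_h^N=(-\ii h\nabla-\Ab)^2,\qquad \mathbf n\cdot(-\ii h\nabla-\Ab)u|_{\partial\Omega}=0,
\]
and denote its eigenvalues by $\lambda_1(h)\le\lambda_2(h)\le\cdots$. We borrow the following notion from Helffer, Kachmar and Persson Sundqvist~\cite{HKS}.

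\begin{definition}\label{def:braid}
The lowest eigenvalues have a braid structure if every interval $(0,\epsilon)$ contains a value of $h$ with $\lambda_1(h)=\lambda_2(h)$ and a value with $\lambda_1(h)<\lambda_2(h)$.
\end{definition}

For the equilateral triangle, the braid structure is a prediction of Fournais and Helffer~\cite[Sec.~15.2.4]{FH}, supported by the computations in~\cite{BDMV}. It is proved in~\cite{HKS} for \emph{smoothed} triangles, where the wells are points of maximal curvature and the WKB analysis of~\cite{BHR} applies. For polygons, Bonnaillie-No\"el and Dauge~\cite{BD} proved that the lowest eigenvalues are exponentially close to those of the corresponding infinite sectors. This bounds the splitting from above only. The existence of a bound state in a sector was studied in~\cite{Bo,ELP}, and is now known for all convex openings~\cite{KS}.

The obstacle to a lower bound is that a sector is invariant under dilations. The one well problem has no small parameter, and therefore no WKB approximation. For the Robin Laplacian this is harmless, since the ground state of the sector is an explicit exponential~\cite{HP}. In the magnetic case there is no formula and no positivity, so the leading interaction term could vanish. Magnetic tunneling does vanish for some double wells~\cite{FSW,BFG}. The purpose of this paper is to overcome this difficulty for the triangle.

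\subsection{The ground state of the corner}

Let $\alpha=\pi/3$ and
\[
 S=\{z=(s,t)\in\R^2~:~0<t<s\tan\alpha\}.
\]
We denote by $\mu$ the bottom of the spectrum of the Neumann realization of $(-\ii\nabla-\Ab)^2$ in $S$. It is a discrete eigenvalue, lying below the de\,Gennes constant $\Theta_0$. If $\varsigma$ is the reflection in the bisector of $S$, the operator commutes with the antiunitary involution
\[
 (\mathcal J\psi)(z)=\overline{\psi(\varsigma z)}.
\]
Let $w(\zeta)=D_{(\mu-1)/2}(\sqrt2\,\zeta)$, where $D_\nu$ is the parabolic cylinder function. We shall see in Proposition~\ref{prop:zero} that, among the zeros of $w'$ in the upper half-plane, exactly one has minimal imaginary part. We denote it by $\xi$ and we set
\[
 \kappa=\Im\xi>0 .
\]

\begin{theorem}\label{thm:sector}
The eigenvalue $\mu$ is simple. If $\psi$ is a normalized ground state with $\mathcal J\psi=\psi$, then there exist $\kappa'>\kappa$ and $\mathfrak c\in\C$ such that
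\[
 \psi(s,0)\underset{s\to+\infty}{=}\mathfrak c\,\ee^{\ii\xi s}+\mathcal O(\ee^{-\kappa's}),
 \qquad\text{and}\qquad \mathfrak c\neq0 .
\]
\end{theorem}

Since such a $\psi$ is unique up to sign, we obtain a universal constant
\begin{equation}\label{eq:Cstar}
 C_*=\ii\,\mathfrak c^2(\mu-\xi^2)\neq0 .
\end{equation}

\subsection{Tunneling and braid structure}

Let $g$ be the rotation by $2\pi/3$. The operator $\mathscr L_h^N$ is reduced by the three subspaces
\[
 \mathcal H_k=\{u\in L^2(\Omega)~:~u\circ g=\ee^{2\pi\ii k/3}u\}\qquad(k\in\Z/3\Z).
\]
Let $\Lambda_k(h)$ be its lowest eigenvalue in $\mathcal H_k$. We introduce the phase
\[
 \theta(h)=\frac{|\Omega|}{3h}+\frac{L\Re\xi}{\sqrt h}+\arg C_* .
\]

\begin{theorem}\label{thm:tunnel}
For small $h$, the numbers $\Lambda_0(h),\Lambda_1(h),\Lambda_2(h)$ are a relabeling of $\lambda_1(h),\lambda_2(h),\lambda_3(h)$. There exists $\delta>0$ such that
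\[
 \Lambda_k(h)\underset{h\searrow0}{=}\mu h+2|C_*|\,h\,\ee^{-\kappa L/\sqrt h}
 \Bigl(\cos\Bigl(\theta(h)-\frac{2\pi k}{3}\Bigr)+\mathcal O\bigl(\ee^{-\delta/\sqrt h}\bigr)\Bigr).
\]
The derivative of the last remainder with respect to $h$ is also $\mathcal O(\ee^{-\delta/\sqrt h})$.
\end{theorem}

This formula locates all the crossings for small $h$.

\begin{theorem}\label{thm:braid}
The lowest eigenvalues of $\mathscr L_h^N$ on the equilateral triangle have a braid structure. More precisely,
\[
 \lambda_2(h)-\lambda_1(h)\underset{h\searrow0}{=}2\sqrt3\,|C_*|\,h\,\ee^{-\kappa L/\sqrt h}
 \Bigl(\sin\dist\bigl(\theta(h),\tfrac{2\pi}{3}\Z\bigr)+\mathcal O\bigl(\ee^{-\delta/\sqrt h}\bigr)\Bigr),
\]
and there is a sequence $(h_j)_{j\ge j_0}$ decreasing to $0$, with $\theta(h_j)=j\pi/3+\mathcal O(\ee^{-\delta/\sqrt{h_j}})$, such that the following holds for $0<h\le h_{j_0}$.
\begin{enumerate}[\rm i)]
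\item $\lambda_1(h)=\lambda_2(h)$ if and only if $h=h_j$ with $j$ even.
\item $\lambda_2(h)=\lambda_3(h)$ if and only if $h=h_j$ with $j$ odd.
\item For $h_{2n+2}<h<h_{2n}$, the ground state belongs to $\mathcal H_{n-1}$.
\end{enumerate}
All these crossings are transversal.
\end{theorem}

\begin{remark}~
\begin{enumerate}[i)]
\item Up to an exponentially small error, the ground state is degenerate when
\[
 \frac{|\Omega|}{h}+\frac{|\partial\Omega|\Re\xi}{\sqrt h}+3\arg C_*\in2\pi\Z .
\]
At each such value its angular momentum modulo $3$ increases by one, as $h$ decreases.
\item For smoothed triangles the splitting is of exponential order $\ee^{-\mathsf S/h^{1/4}}$, and the phase involves the real momentum $-\sqrt{\Theta_0}$ (see \cite{BHR,HKS}). True corners change both the scale and the momentum.
\item The rate $\kappa$ is strictly larger than the rate $\sqrt{\Theta_0-\mu}$ that Agmon estimates provide. Indeed, in the notation of Section~\ref{sec:model}, the function $w(\cdot+\xi)$ has Rayleigh quotient $\mu+\kappa^2$ for $\mathfrak h[\Re\xi]$, and it is not an eigenfunction of this operator.
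\item We have no closed expression for $\mu$ or $\mathfrak c$. The only quantitative information on $\mu$ that we use is $7/36<\mu<4/9$. The constants in the proof are specific to the opening $\pi/3$, and we make no claim about other openings.
\end{enumerate}
\end{remark}

\subsection{Organization}

Section~\ref{sec:model} deals with the half-plane at energies below $\Theta_0$, and locates $\xi$. In Section~\ref{sec:sector} we bound $\mu$ and expand the ground states of the sector along the edges.

Section~\ref{sec:main} contains the main argument. A Rellich type identity bounds the Fourier transform of the trace of a ground state on one edge, pointwise, by the norm of its trace on the other edge. It also shows that the trace varies slowly, so that its Fourier transform must carry a definite mass at low frequencies. The pointwise bound leaves room for one ground state but not for two. If $\mathfrak c$ were zero, the bound would improve and leave no room at all.

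In Section~\ref{sec:triangle} we compute the interaction between the corners and prove Theorems~\ref{thm:tunnel} and~\ref{thm:braid}. There we follow the method of Helffer and Sj\"ostrand~\cite{HS}, with the reduction by symmetry used in~\cite{FH,HKS}. Two explicit one-dimensional inequalities are proved in Appendix~\ref{sec:app}.

\section{The half-plane below the threshold}\label{sec:model}

\subsection{Preliminaries}

For $\zeta\in\C$, let $\mathfrak h[\zeta]$ be the Neumann realization of $-\partial_t^2+(t+\zeta)^2$ in $L^2(\R_+)$. By definition $\Theta_0=\inf_{x\in\R}\inf\sigma(\mathfrak h[x])$, and it is known that $0.59<\Theta_0<0.6$ (see~\cite{BN}). For real $x$, we denote by $\mu^D(x)>1$ the lowest eigenvalue of the Dirichlet realization.

For $E\in\R$, the entire function $w=w_E=D_{(E-1)/2}(\sqrt2\,\cdot)$ solves $w''=(\zeta^2-E)w$. We use the following classical facts~\cite[Ch.~12]{DLMF}. On horizontal lines, $w$ and its derivatives are $\mathcal O(\ee^{-(\Re\zeta)^2/3})$ as $\Re\zeta\to+\infty$. The function $m=m_E=-w'/w$ satisfies
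\begin{equation}\label{eq:riccati}
 m'=m^2+E-\zeta^2,\qquad m(0)=2\,\frac{\Gamma\bigl((3-E)/4\bigr)}{\Gamma\bigl((1-E)/4\bigr)} .
\end{equation}
If $E<1$, then $w>0$ on $\R$ and $m(x)\sim|x|$ as $x\to\pm\infty$.

In the rest of this section $0<E<\Theta_0$. For $x\in\R$ and $v\in H^1(\R_+)$ with $tv\in L^2(\R_+)$, an integration by parts gives
\begin{equation}\label{eq:form}
\begin{aligned}
 \mathfrak q_x[v]&\coloneqq\int_0^\infty\bigl(|v'|^2+((t+x)^2-E)|v|^2\bigr)\dd t\\
 &=m(x)|v(0)|^2+\int_0^\infty|v'+m(t+x)v|^2\dd t .
\end{aligned}
\end{equation}
Thus $m_E(x)=\min\{\mathfrak q_x[v]:v(0)=1\}$. In particular $m_E(x)$ is positive, and it is a concave and decreasing function of $E$. We set
\[
 \gamma=\min_{x\in\R}m(x)>0 .
\]

\subsection{The lowest complex zero}

\begin{proposition}\label{prop:zero}
Among the zeros of $w'$ in the upper half-plane, there is exactly one with minimal imaginary part, and it is simple. If we write it as $\xi=\xi(E)=-b+\ii\kappa$ and set $u=(E+\kappa^2/3)^{1/2}$, then
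\begin{equation}\label{eq:zero}
 u\le b\le\sqrt{u^2+\gamma^2},\qquad u^3\le E^{3/2}+\frac\gamma2 .
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1.} We use the Green transform, as in~\cite{Hille}. Fix $y>0$ and let $j(x)=\Im(\overline ww')(x+\ii y)$. Then $j'(x)=2xy|w(x+\ii y)|^2$ and $j(+\infty)=0$. So $j$ is negative on $[0,+\infty)$ and strictly decreasing on $(-\infty,0]$. Hence each horizontal line in the upper half-plane contains at most one point where $\overline ww'$ is real.

\textbf{Step 2.} Let $x_*\in\R$ satisfy $m(x_*)=\gamma$. By~\eqref{eq:riccati}, $x_*^2=E+\gamma^2$ and $m''(x_*)=-2x_*$. Thus $x_*<0$ and the minimum is non-degenerate. For $\nu<\gamma$ close to $\gamma$, the equation $m(\zeta)=\nu$ therefore has a solution $\zeta(\nu)=-B(\nu)+\ii y(\nu)$, with $B,y>0$, which tends to $x_*$ as $\nu\nearrow\gamma$. It satisfies
\begin{equation}\label{eq:ode}
 \frac{\dd\zeta}{\dd\nu}=\frac1{E+\nu^2-\zeta^2}.
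\end{equation}
We continue this solution of~\eqref{eq:ode} towards smaller $\nu\ge0$, as long as $B,y>0$. The relation $w'(\zeta)+\nu w(\zeta)=0$ persists by analyticity. Since $\Im(E+\nu^2-\zeta^2)=2By$, we have
\begin{equation}\label{eq:y}
 0<-\frac{\dd (y^2)}{\dd\nu}=\frac{4By^2}{|E+\nu^2-\zeta^2|^2}\le\frac1B .
\end{equation}
By~\eqref{eq:ode}, the derivative of $\zeta^3/3-(E+\nu^2)\zeta$ is $-1-2\nu\zeta$. Taking imaginary parts, and using that $y$ is decreasing, we get
\[
 0\le y\Bigl(B^2-\frac{y^2}3-E-\nu^2\Bigr)=\int_\nu^\gamma2\nu'y(\nu')\dd\nu'\le y\,(\gamma^2-\nu^2).
\]
With $U=(E+y^2/3)^{1/2}$, this yields $U\le B\le\sqrt{U^2+\gamma^2}$. Then~\eqref{eq:y} gives $-\dd(U^3)/\dd\nu\le U/(2B)\le1/2$. So $\zeta(\nu)$ stays bounded and does not approach the axes as $\nu$ decreases. It is therefore defined down to $\nu=0$, and $\xi=\zeta(0)$ is a zero of $w'$ satisfying~\eqref{eq:zero}.

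\textbf{Step 3.} The curve $\zeta(\nu)$ meets every horizontal line of height in $(0,\kappa]$, and $\overline ww'$ is real on it. For $\nu>0$ we have $w'(\zeta(\nu))\neq0$, since $w$ and $w'$ have no common zero. By Step~1, $\xi$ is the only zero of $w'$ with $0<\Im\zeta\le\kappa$. It is simple because $w''(\xi)=(\xi^2-E)w(\xi)\neq0$.
\end{proof}

\begin{proposition}\label{prop:resolvent}
The family $(\mathfrak h[\zeta]-E)^{-1}$ is meromorphic on $\C$, and its poles are the zeros of $w'$. The pole at $\xi$ is simple, and the range of the residue is spanned by $w(\cdot+\xi)$. In every horizontal strip, the family is uniformly bounded for large $|\Re\zeta|$.
\end{proposition}

\begin{proof}
The operators $\mathfrak h[\zeta]$ form an analytic family with compact resolvent, and $\mathfrak h[\zeta]-E$ is invertible for real $\zeta$. The inverse is thus meromorphic. Its kernel is
\[
 -\frac{w(\max(t,t')+\zeta)\,v_\zeta(\min(t,t'))}{w'(\zeta)},
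\]
where $v_\zeta$ is the solution with $v_\zeta(0)=1$ and $v_\zeta'(0)=0$. Since $v_\xi=w(\cdot+\xi)/w(\xi)$, the assertions on the poles follow.

If the last assertion fails, there are $\zeta_n=x_n+\ii y_n$ with $|x_n|\to\infty$ and $y_n\to y$, and normalized $v_n$ such that $(\mathfrak h[\zeta_n]-E)v_n\to0$. Taking the real part of the quadratic form, we see that $\|v_n'\|^2+\|(t+x_n)v_n\|^2$ is bounded. Hence $x_n\to-\infty$, and a subsequence of the translates $v_n(\cdot-x_n)$, extended by zero, converges in $L^2(\R)$. The limit is a normalized solution of $v''=((\tau+\ii y)^2-E)v$ on $\R$. It must be proportional both to $w(\tau+\ii y)$ and to $w(-\tau-\ii y)$. This is impossible, since their Wronskian is $\pm2w(0)w'(0)\ne0$.
\end{proof}

\section{The magnetic Laplacian on the sector}\label{sec:sector}

\subsection{Bounds on the ground state energy}

The essential spectrum of the operator on $S$ starts at $\Theta_0$ (see~\cite{Bo}). The following proposition shows in particular that $\mu$ is a discrete eigenvalue. The scaling argument is taken from~\cite{Bo}, and the trial state is of the type used in~\cite{Bo,ELP}.

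\begin{proposition}\label{prop:mu}
We have $7/36<\mu<4/9$.
\end{proposition}

\begin{proof}
\textbf{Step 1: Lower bound.} In polar coordinates $(r,\vartheta)$ and in a suitable gauge, the quadratic form on a sector is
\[
 \int\bigl(|(-\ii\partial_r+r\vartheta)v|^2+r^{-2}|\partial_\vartheta v|^2\bigr)r\dd r\dd\vartheta .
\]
If $v$ is defined on $S$, then $v(\sqrt3\,r,\vartheta/3)$ is defined on the half-plane, and its Rayleigh quotient is at most three times that of $v$. So $\mu\ge\Theta_0/3>7/36$.

\textbf{Step 2: Upper bound.} We return to the gauge $\Ab$ and measure $\vartheta\in(-\pi/6,\pi/6)$ from the bisector. For $a>0$ and $\rho=\sqrt a\,r$, let
\[
 v=\exp\Bigl(-\frac{\rho^2}{2}+\frac\ii a\Bigl(\frac{\rho^2\vartheta}2-G(\rho)\sin3\vartheta\Bigr)\Bigr),\qquad G(\rho)=p\rho+q\rho^3 .
\]
Its Rayleigh quotient is $a+M/a$, where $M$ is the mean value of
\[
 (\rho\vartheta-G'\sin3\vartheta)^2+9\rho^{-2}G^2\cos^23\vartheta
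\]
with respect to $\ee^{-\rho^2}\rho\dd\rho\dd\vartheta$. The angular means of $\vartheta^2$ and $\vartheta\sin3\vartheta$ are $\pi^2/108$ and $2/(3\pi)$, and the mean of $\rho^n$ is $\Gamma(1+n/2)$. Hence
\[
 M=\frac{\pi^2}{108}-\frac{2p+9q}{3\sqrt\pi}+5p^2+12pq+18q^2 .
\]
For $p=-1/(18\sqrt\pi)$ and $q=11/(108\sqrt\pi)$ we get $M=\frac{\pi^2}{108}-\frac{29}{216\pi}<0.0487<\frac4{81}$. It remains to choose $a=\sqrt M$.
\end{proof}

\subsection{Asymptotics along the edges}

From now on, except in Proposition~\ref{prop:numbers} and in the appendix, we take $E=\mu$. On $S$ we pass to the Landau gauge $(-t,0)$, in which the operator reads
\[
 H=\Pi_s^2+\Pi_t^2,\qquad \Pi=(\Pi_s,\Pi_t)=(D_s+t,D_t),\qquad D=-\ii\partial .
\]
A function $\psi$ in this gauge corresponds to $\psi^\sharp=\ee^{\ii st/2}\psi$ in the gauge $\Ab$, and $\mathcal J$ is transported accordingly. Let $\mathcal E$ be the eigenspace of $\mu$. We denote the edges of $S$ by $\Gamma_1\subset\{t=0\}$ and $\Gamma_2$, and we write $d(z)=\dist(z,\partial S)$. Let $S_-$ be the closed half of $S$ between $\Gamma_1$ and the bisector.

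We use two standard regularity facts. Near the vertex there is a gauge tangent to both edges, so the elements of $\mathcal E$ are of class $H^2$ there, by convexity~\cite{Gr}. Away from the vertex, local elliptic estimates bound the derivatives of a solution by its local $L^2$ norm, also at an edge where the Neumann condition holds. The constants are uniform in a gauge centered at the point under consideration, so they grow at most polynomially in the Landau gauge.

The function
\[
 e(s,t)=\ee^{\ii\xi s}\,\frac{w(t+\xi)}{w(\xi)}
\]
solves $(H-\mu)e=0$ and satisfies the Neumann condition on $\Gamma_1$.

\begin{proposition}\label{prop:edge}
There exists $\kappa'>\kappa$ with the following property. For every $\psi\in\mathcal E$ there is $\mathfrak c(\psi)\in\C$ such that, for all $M>0$ and $|\beta|\le2$,
\begin{equation}\label{eq:edge}
 |\partial^\beta(\psi-\mathfrak c(\psi)e)(s,t)|\le C_M\,\ee^{-\kappa's-Mt}\qquad\bigl((s,t)\in S_-,\ s\ge1\bigr).
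\end{equation}
Consequently,
\begin{equation}\label{eq:global}
 |\psi(z)|+|\Pi\psi(z)|\le C_M\,\ee^{-\kappa|z|-Md(z)}\qquad(z\in\overline S,\ |z|\ge2).
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1: Decay away from the boundary.} By Mehler's formula, the kernel of $(H-\mu)^{-1}$ on $\R^2$ is bounded, for $|z-z'|\ge1$, by
\[
 \int_0^\infty\frac{\ee^{\mu\tau}}{4\pi\sinh\tau}\,\ee^{-\frac14|z-z'|^2\coth\tau}\dd\tau\le C\ee^{-|z-z'|^2/4}.
\]
Let $\eta$ be a cut-off function with bounded derivatives, equal to $0$ for $d\le1$ and to $1$ for $d\ge2$. Then $\eta\psi=(H-\mu)^{-1}[H,\eta]\psi$ on $\R^2$, and $[H,\eta]\psi\in L^2$ is supported in $\{d\le2\}$. The Cauchy--Schwarz inequality and elliptic estimates give, for some $N$,
\begin{equation}\label{eq:gauss}
 |\partial^\beta\psi(z)|\le C|z|^N\ee^{-d(z)^2/5}\qquad(|z|\ge1,\ |\beta|\le2).
\end{equation}

\textbf{Step 2: Shift of the contour.} We argue as for cylindrical ends~\cite{AN}. Let $\chi=\chi_0(\arg z)\chi_1(|z|)$, where $\chi_0=1$ on $[0,\pi/4]$, $\chi_0=0$ on $[7\pi/24,\pi]$, $\chi_1=0$ near $0$ and $\chi_1=1$ on $[1/4,+\infty)$. Then $\chi\psi$ belongs to the domain of the Neumann realization of $H$ in $\R\times\R_+$. By~\eqref{eq:gauss}, the function $F=[H,\chi]\psi$ satisfies $\ee^{M|z|}F\in L^2$ for every $M$. Its Fourier transform $\widehat F(\zeta)$ with respect to $s$ is entire with values in $L^2(\R_+)$. It is square integrable on horizontal lines and tends to $0$ at infinity in horizontal strips. For real $\zeta$,
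\[
 \widehat{\chi\psi}(\zeta)=(\mathfrak h[\zeta]-\mu)^{-1}\widehat F(\zeta).
\]
By Propositions~\ref{prop:zero} and~\ref{prop:resolvent}, there is $\kappa''>\kappa$ such that $\xi$ is the only pole of the resolvent in $0\le\Im\zeta\le\kappa''$. We move the contour in the inversion formula to $\Im\zeta=\kappa''$. The residue is a multiple $\mathfrak c(\psi)e$ of $e$, and Plancherel's theorem gives
\[
 \ee^{\kappa''s}\bigl(\chi\psi-\mathfrak c(\psi)e\bigr)\in L^2(\R\times\R_+).
\]

\textbf{Step 3.} By Step~2 and elliptic estimates, the left side of~\eqref{eq:edge} is $\mathcal O(s^N\ee^{-\kappa''s})$. By~\eqref{eq:gauss} it is also $\mathcal O(s^N\ee^{-t^2/5})$. A weighted geometric mean of these bounds gives~\eqref{eq:edge} for any $\kappa'\in(\kappa,\kappa'')$. In $S_-$ we have $d=t$ and $|z|\le s+t$, so~\eqref{eq:global} holds there. For the other half of $S$ we use $\mathcal J\psi$.
\end{proof}

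\section{Simplicity and non-vanishing of the edge coefficient}\label{sec:main}

\subsection{An identity on the second edge}

Let $\mathcal N$ be the space of the solutions $U$ of $(H-\mu)U=0$ in $S$ such that $\partial_tU=0$ on $\Gamma_1$ and, for some $a>0$,
\begin{equation}\label{eq:class}
 \ee^{a|z|}\partial^\beta U\in L^2(S)\qquad(|\beta|\le2).
\end{equation}
No condition is imposed on $\Gamma_2$. The elements of $\mathcal N$ are continuous up to the vertex. We have $e\in\mathcal N$, and $\mathcal E\subset\mathcal N$ by Proposition~\ref{prop:edge}. We denote by $\|\cdot\|_{\Gamma_2}$ the $L^2$ norm on $\Gamma_2$ with respect to arc-length.

\begin{proposition}\label{prop:rellich}
Let $U\in\mathcal N$, $x\in\R$ and $v(t)=\ee^{-\ii xt\cot\alpha}U(t\cot\alpha,t)$. Then
\begin{equation}\label{eq:rellich}
 \|(D_s-x)U\|_{\Gamma_2}^2=\sin\alpha\;\mathfrak q_x[v].
\end{equation}
In particular,
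\begin{align}
 \|(D_s-x)U\|_{\Gamma_2}^2&\ge\sin\alpha\;m(x)\,|U(0)|^2,\label{eq:A}\\
 \|(D_s-x)U\|_{\Gamma_2}^2&\ge\sin^2\alpha\,\bigl(\mu^D(x)-\mu\bigr)\|U\|_{\Gamma_2}^2\quad\text{if }U(0)=0.\label{eq:B}
\end{align}
\end{proposition}

\begin{proof}
Let $V=\ee^{-\ii xs}U$ and $P(t)=(t+x)^2-\mu$. Then $-\Delta V-2\ii(t+x)V_s+PV=0$. We multiply by $2\overline{V_s}$ and take the real part, which gives
\[
 \partial_s\bigl(|V_t|^2-|V_s|^2+P|V|^2\bigr)-2\partial_t\Re(V_t\overline{V_s})=0 .
\]
We integrate over $S$. The edge $\Gamma_1$ does not contribute, since $V_t=0$ there. Parameterizing $\Gamma_2$ by $t$, we obtain
\[
 \int_{\Gamma_2}\bigl(|V_t|^2-|V_s|^2+P|V|^2+2\cot\alpha\,\Re(V_t\overline{V_s})\bigr)\dd t=0 .
\]
As $v'=V_t+V_s\cot\alpha$, this reads $\mathfrak q_x[v]=(1+\cot^2\alpha)\int_{\Gamma_2}|V_s|^2\dd t$. The arc-length element is $\dd t/\sin\alpha$, so we have~\eqref{eq:rellich}. The two inequalities follow from~\eqref{eq:form} and from the definition of $\mu^D$.
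\end{proof}

For $\psi\in\mathcal E$ we introduce the traces
\[
 f_1^\psi(r)=\psi(r,0),\qquad f_2^\psi(r)=\psi^\sharp(r\cos\alpha,r\sin\alpha)\qquad(r\ge0).
\]
They belong to $H^1(\R_+)$, and $f_2^{\mathcal J\psi}=\overline{f_1^\psi}$. If one of them vanishes identically, then $\psi$ has zero Cauchy data on an edge, and so $\psi=0$.

\begin{corollary}\label{cor:slow}
For $\psi\in\mathcal E$ and $j=1,2$, we have $\|(f_j^\psi)'\|^2=\mu\|f_j^\psi\|^2$.
\end{corollary}

\begin{proof}
By symmetry it suffices to consider $f=f_2^\psi$. The Neumann condition says that $\Pi\psi=\ee^{-\ii st/2}(\cos\alpha,\sin\alpha)Df$ on $\Gamma_2$. Since $D_s=\Pi_s-t$, the identity~\eqref{eq:rellich} with $U=\psi$ and $x=0$ becomes
\[
 \|\cos\alpha\,Df-\sin\alpha\,rf\|^2=\|Df-\sin\alpha\cos\alpha\,rf\|^2+\sin^4\alpha\,\|rf\|^2-\mu\sin^2\alpha\,\|f\|^2 .
\]
When we expand the squares, all the terms that contain $r$ cancel.
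\end{proof}

\subsection{The Fourier transform of the trace}

For $f$ on $\R_+$ we write $\widehat f(x)=\int_0^\infty\ee^{-\ii xr}f(r)\dd r$.

\begin{proposition}\label{prop:pointwise}
Let $\psi\in\mathcal E$, $f_j=f_j^\psi$ and $x\in\R$. Then
\begin{equation}\label{eq:P1}
 |\widehat{f_1}(x)|^2\le\frac{\|f_2\|^2}{\sin\alpha\;m(x)} .
\end{equation}
If moreover $\mathcal J\psi=\psi$ and $\mathfrak c(\psi)=0$, then
\begin{equation}\label{eq:P2}
 |\widehat{f_1}(x)|^2\le\frac{|x-\xi|^2\,\|f_2\|^2}{\sin^3\alpha\;m(x)\bigl(\mu^D(x)-\mu\bigr)} .
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1.} The sector is mapped into itself by the translations along $\Gamma_1$, so we can set
\[
 (G_\zeta\psi)(s,t)=-\ii\int_0^\infty\ee^{-\ii\zeta y}\psi(s+y,t)\dd y .
\]
For $z\in S$ we have $|z+(y,0)|\ge y+|z|/2$. Thus, if $\psi$ satisfies~\eqref{eq:class} with some $a>\max(\Im\zeta,0)$, then $G_\zeta\psi\in\mathcal N$ and $(D_s-\zeta)G_\zeta\psi=\psi$. This applies to $\zeta=x$. Since $(G_x\psi)(0)=-\ii\widehat{f_1}(x)$, the inequality~\eqref{eq:A} for $U=G_x\psi$ is~\eqref{eq:P1}.

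\textbf{Step 2.} Assume that $\psi\neq0$, $\mathcal J\psi=\psi$ and $\mathfrak c(\psi)=0$. By~\eqref{eq:edge} and symmetry, $\psi$ satisfies~\eqref{eq:class} with some $a>\kappa$. We may therefore take $\zeta=\xi$ as well. Since $(D_s-\xi)e=0$ and $e(0)=1$, the function $\varphi=G_\xi\psi-(G_\xi\psi)(0)\,e$ satisfies
\[
 \varphi\in\mathcal N,\qquad(D_s-\xi)\varphi=\psi,\qquad\varphi(0)=0 .
\]
Let $p=(D_s-x)\varphi=\psi+(\xi-x)\varphi$. By~\eqref{eq:B},
\[
 \|p-\psi\|_{\Gamma_2}\le\varrho\,\|p\|_{\Gamma_2},\qquad\varrho^2=\frac{|x-\xi|^2}{\sin^2\alpha\,(\mu^D(x)-\mu)} .
\]
Hence $p\ne0$ in $L^2(\Gamma_2)$, and the sine of the angle between the lines $\C p$ and $\C\psi$ in this space is at most $\varrho$. So there is $\omega\in\C$ such that $\|\psi-\omega p\|_{\Gamma_2}\le\varrho\|f_2\|$. The function $U=G_x\psi-\omega\varphi$ satisfies $(D_s-x)U=\psi-\omega p$ and $U(0)=-\ii\widehat{f_1}(x)$. Now~\eqref{eq:A} gives~\eqref{eq:P2}.
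\end{proof}

\subsection{An inequality on the half-line}

We introduce the weight
\[
 W(x)=\max\Bigl(\frac{36}{25}-x^2,0\Bigr).
\]
The next proposition says that a slowly varying function has a definite Fourier mass on the support of $W$. Its proof relies on Jensen's inequality for holomorphic functions, as in Szeg\H{o}'s theorem.

\begin{proposition}\label{prop:halfline}
For every $f\in H^1(\R_+)$,
\begin{equation}\label{eq:H1}
 \|f\|^2-\|f'\|^2\le\frac1{2\pi}\int_\R W|\widehat f|^2\dd x .
\end{equation}
If $f(0)=0$, then
\begin{equation}\label{eq:H2}
 \frac{36}{25}\|f\|^2-\|f'\|^2\le\frac1{2\pi}\int_\R W|\widehat f|^2\dd x .
\end{equation}
\end{proposition}

\begin{proof}
If $f(0)=0$, the extension of $f$ by zero is in $H^1(\R)$, and~\eqref{eq:H2} follows from Plancherel's theorem. To prove~\eqref{eq:H1}, we may assume by density and homogeneity that $f\in C_c^\infty([0,+\infty))$ and $f(0)=1$. Integrals over $\R$ are understood as principal values at infinity. Since $\ii x\widehat f=1+\widehat{f'}$ and $\frac1{2\pi}\int\widehat{f'}\dd x=\frac12f'(0)$, we have
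\begin{equation}\label{eq:moment}
 \frac1{2\pi}\int_\R\bigl(x^2|\widehat f|^2-1\bigr)\dd x=\|f'\|^2+\Re f'(0).
\end{equation}
The entire function $F(p)=p\int_0^\infty\ee^{-pr}f(r)\dd r$ equals $1+f'(0)/p+\mathcal O(|p|^{-2})$ at infinity in $\Re p\ge0$, and it is bounded in this half-plane. Hence, for $p>0$,
\[
 p\ln|F(p)|\le\frac1\pi\int_\R\frac{p^2}{p^2+x^2}\ln|F(\ii x)|\dd x .
\]
The even part of $\ln|F(\ii x)|$ is integrable. Letting $p\to+\infty$, we get
\begin{equation}\label{eq:jensen}
 \Re f'(0)\le\frac1{2\pi}\int_\R\ln\bigl(x^2|\widehat f|^2\bigr)\dd x .
\end{equation}
Let $\sigma(x)=x^2-1+W(x)=\max(x^2-1,11/25)$. A direct integration gives
\[
 \int_\R\ln\frac{\sigma(x)}{x^2}\dd x=2\Bigl(\frac{12}5-\ln11\Bigr)>0 .
\]
From $X-1\ge\ln X$ and~\eqref{eq:jensen} we infer that
\[
 \frac1{2\pi}\int_\R\bigl(\sigma|\widehat f|^2-1\bigr)\dd x\ge\frac1{2\pi}\int_\R\ln\bigl(\sigma|\widehat f|^2\bigr)\dd x\ge\Re f'(0).
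\]
Subtracting~\eqref{eq:moment}, we obtain~\eqref{eq:H1}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sector}}

We need two estimates that involve only the one-dimensional model. They are proved in Appendix~\ref{sec:app}.

\begin{proposition}\label{prop:numbers}
For $7/36\le E\le4/9$, we have
\[
 \int_\R\frac{W(x)}{m_E(x)}\dd x<7.5,\qquad
 \int_\R\frac{W(x)\,|x-\xi(E)|^2}{m_E(x)\bigl(\mu^D(x)-E\bigr)}\dd x<4.02\,(1-E).
\]
\end{proposition}

By Proposition~\ref{prop:mu}, these estimates hold for $E=\mu$.

\textbf{Step 1: Simplicity.} Suppose that $\dim\mathcal E\ge2$. The space $\mathcal E$ has a basis of $\mathcal J$-invariant functions, and these are real at the vertex. So we can find linearly independent $\mathcal J$-invariant $\psi,\phi\in\mathcal E$ such that $\psi(0)=0$ and $\|f_1^\psi\|=\|f_2^\psi\|=1$. Choose $\omega\in\C$ and $n>0$ so that, for $\tilde\psi=(\phi-\omega\psi)/n$, the traces $f_2^\psi$ and $f_2^{\tilde\psi}$ are orthonormal. By complex conjugation,
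\[
 n=\dist(f_2^\phi,\C f_2^\psi)=\dist(f_1^\phi,\C f_1^\psi).
\]
Thus $f=f_1^\psi$ and $\tilde f=f_1^{\tilde\psi}$ satisfy $f(0)=0$, $\|f\|=1$ and $\|\tilde f\|\ge1$. Applying~\eqref{eq:P1} to all linear combinations of $\psi$ and $\tilde\psi$, we get
\[
 |\widehat f(x)|^2+|\widehat{\tilde f}(x)|^2\le\frac1{\sin\alpha\;m(x)} .
\]
We add~\eqref{eq:H2} for $f$ and~\eqref{eq:H1} for $\tilde f$, and we use Corollary~\ref{cor:slow}. This gives
\[
 \Bigl(\frac{36}{25}-\mu\Bigr)+(1-\mu)\le\frac1{\sqrt3\,\pi}\int_\R\frac Wm\dd x<\frac{7.5}{\sqrt3\,\pi}<1.38 .
\]
The left side exceeds $61/25-8/9>1.55$, a contradiction.

\textbf{Step 2: Non-vanishing.} Let $\psi=\mathcal J\psi$ be a normalized ground state and $f=f_1^\psi$, so that $\|f_2^\psi\|=\|f\|\neq0$. The expansion in the theorem holds with $\mathfrak c=\mathfrak c(\psi)$, by Proposition~\ref{prop:edge}. Suppose that $\mathfrak c=0$. Then Corollary~\ref{cor:slow}, \eqref{eq:H1} and~\eqref{eq:P2} give
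\[
 (1-\mu)\|f\|^2\le\frac1{2\pi}\int_\R W|\widehat f|^2\dd x<\frac{4.02}{2\pi\sin^3\alpha}\,(1-\mu)\|f\|^2 .
\]
Since $2\pi\sin^3\alpha=3\sqrt3\,\pi/4>4.08$, this is a contradiction. \qed

\section{Interaction between the three corners}\label{sec:triangle}

\subsection{Construction of quasi-modes}

Let $\ell=L/\sqrt h$. After a dilation and a rigid motion, $h^{-1}\mathscr L_h^N$ becomes the Neumann realization of $(-\ii\nabla-\Ab_c)^2$ on the triangle $\Omega_\ell$ with vertices
\[
 z_0=(0,0),\qquad z_1=(\ell,0),\qquad z_2=(\ell/2,\sqrt3\,\ell/2).
\]
Here $\Ab_c=\Ab(\cdot-z_c)$ and $z_c$ is the center of $\Omega_\ell$. We keep the notation $\mathcal H_k$ for the symmetry classes under the rotation around $z_c$. With $\Pi^c=-\ii\nabla-\Ab_c$, we set
\[
 Q(u,v)=\int_{\Omega_\ell}\bigl(\Pi^cu\cdot\overline{\Pi^cv}-\mu\,u\overline v\bigr)\dd z,\qquad\|u\|_1^2=\|\Pi^cu\|^2+\|u\|^2 .
\]
Let $\psi$ be as in Theorem~\ref{thm:sector}. We place a copy of it at each vertex:
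\[
 u_j(z)=\exp\Bigl(\ii\int_{[z_j,z]}\Ab_c\Bigr)\,\psi^\sharp\bigl(g^{-j}(z-z_j)\bigr)\qquad(j\in\Z/3\Z).
\]
The function $u_j$ is the ground state of the sector $z_j+g^jS\supset\Omega_\ell$. It solves the eigenvalue equation in $\Omega_\ell$, and it satisfies the Neumann condition except on the side $\Sigma_j$ opposite to $z_j$. Composition with the rotation around $z_c$ maps $u_j$ to $u_{j-1}$. Hence
\[
 U_k=\frac1{\sqrt3}\sum_{j=0}^2\ee^{2\pi\ii jk/3}u_j\in\mathcal H_k .
\]

\subsection{Estimates of the interaction coefficients}

\begin{proposition}\label{prop:interaction}
There exists $\delta>0$ such that, as $\ell\to+\infty$,
\begin{gather}
 \|U_k\|^2=1+\mathcal O(\ell^2\ee^{-\kappa\ell}),\qquad Q(u_0,u_0)=\mathcal O(\ee^{-2\kappa\ell}),\label{eq:I1}\\
 |Q(u_j,v)|\le C\ee^{-\kappa\ell}\|v\|_1\qquad(v\in H^1(\Omega_\ell)),\label{eq:I2}\\
 Q(u_0,u_1)=C_*\,\ee^{\ii|\Omega_\ell|/3+\ii\xi\ell}+\mathcal O(\ee^{-(\kappa+\delta)\ell}).\label{eq:I3}
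\end{gather}
\end{proposition}

\begin{proof}
\textbf{Step 1.} By~\eqref{eq:global}, $|u_j|\le C\ee^{-\kappa|z-z_j|}$. Since $|z|\ge\sqrt3\,\ell/2$ on $S\setminus\Omega_\ell$, this gives $\langle u_i,u_j\rangle=\delta_{ij}+\mathcal O(\ell^2\ee^{-\kappa\ell})$. On $\Sigma_0$, the distance to the nearest endpoint is $2d(z)/\sqrt3$, and so $|z|\ge\ell-2d(z)$. By~\eqref{eq:global} with $M$ large, $u_0$ and $\Pi^cu_0$ are $\mathcal O(\ee^{-\kappa\ell})$ in $L^2(\Sigma_0)$. Green's formula reads
\[
 Q(u_0,v)=\ii\int_{\Sigma_0}(\mathbf n\cdot\Pi^cu_0)\,\overline v ,
\]
where $\mathbf n$ is the outward normal. By the diamagnetic and trace inequalities, $\|v\|_{L^2(\Sigma_0)}\le C\|v\|_1$ uniformly for $\ell\ge1$. This proves~\eqref{eq:I1} and~\eqref{eq:I2}.

\textbf{Step 2.} Write $\Ab_c=(-t,0)+\nabla\phi$ with $\phi(z_0)=0$. Then $\phi(z_1)=\int_{[z_0,z_1]}\Ab_c=|\Omega_\ell|/3$. We have $g^{-1}(z-z_1)=\varsigma(\ell-s,t)$ and $\mathcal J\psi=\psi$. It follows that
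\[
 u_0=\ee^{\ii\phi}\psi,\qquad u_1=\ee^{\ii\phi-\ii|\Omega_\ell|/3}\,\overline{\psi(\ell-s,t)} .
\]
We cut $\Omega_\ell$ along the altitude $s=\ell/2$. We apply Green's formula to $u_0$ in the left half and to $u_1$ in the right half. Only the altitude contributes, and the two contributions are equal. We get
\begin{equation}\label{eq:altitude}
 Q(u_0,u_1)=2\ii\,\ee^{\ii|\Omega_\ell|/3}\int_0^{\sqrt3\ell/2}(\psi\,\Pi_s\psi)(\ell/2,t)\dd t .
\end{equation}

\textbf{Step 3.} On the part of the altitude above $z_c$ we have $|z-z_2|=2d(z)$, hence $|z|\ge\ell-2d(z)$. By~\eqref{eq:global}, this part contributes $\mathcal O(\ee^{-2\kappa\ell})$ to~\eqref{eq:altitude}. The part below $z_c$ lies in $S_-$. By~\eqref{eq:edge} we may replace $\psi$ by $\mathfrak c\,e$ there, and then extend the integral to $\R_+$, with an error $\mathcal O(\ee^{-(\kappa+\kappa')\ell/2})$. Since $2\zeta w^2$ is the derivative of $(\zeta^2-\mu)w^2-w'^2$ and $w'(\xi)=0$,
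\[
 2\int_0^\infty(e\,\Pi_se)(\ell/2,t)\dd t=\frac{\ee^{\ii\xi\ell}}{w(\xi)^2}\int_0^\infty2(t+\xi)w(t+\xi)^2\dd t=(\mu-\xi^2)\,\ee^{\ii\xi\ell}.
\]
In view of~\eqref{eq:Cstar}, this proves~\eqref{eq:I3}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tunnel}}

We write $E_k(\ell)=\Lambda_k(h)/h$. The constant $\delta>0$ may decrease from line to line.

\textbf{Step 1: The spectral gap.} By Theorem~\ref{thm:sector}, the operator on $S$ is bounded below by some $\mu_2>\mu$ on the orthogonal complement of $\psi$. Take a partition of unity $\sum_{j=0}^2\chi_j^2=1$ on $\Omega_\ell$, with $|\nabla\chi_j|\le C/\ell$ and $\chi_j=0$ near $\Sigma_j$. Let $v$ be orthogonal to the three functions $\chi_ju_j$. Then $\chi_jv$ extends by zero to the sector $z_j+g^jS$, where it is orthogonal to $u_j$. The IMS formula and the min-max principle give
\[
 \lambda_4(h)/h\ge\mu_2-C\ell^{-2}.
\]
On the other hand, $E_k\le\mu+o(1)$ by Proposition~\ref{prop:interaction}. So the $\Lambda_k(h)$ are the three lowest eigenvalues, and each of them is simple in its class. Moreover, there is $c>0$ such that $Q(v,v)\ge c\|v\|_1^2$ for all large $\ell$ and all $v\in\mathcal H_k\cap H^1$ orthogonal to the eigenfunction of $E_k$.

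\textbf{Step 2: The eigenvalues.} Write $U_k=U'+U''$, where $U'$ is the projection of $U_k$ on that eigenfunction. By~\eqref{eq:I2},
\[
 c\|U''\|_1^2\le Q(U'',U'')=Q(U_k,U'')\le C\ee^{-\kappa\ell}\|U''\|_1 .
\]
Hence $\|U''\|^2$ and $Q(U'',U'')$ are $\mathcal O(\ee^{-2\kappa\ell})$, and
\[
 (E_k-\mu)\|U'\|^2=Q(U_k,U_k)+\mathcal O(\ee^{-2\kappa\ell}).
\]
By symmetry, $Q(U_k,U_k)=Q(u_0,u_0)+2\Re\bigl(\ee^{-2\pi\ii k/3}Q(u_0,u_1)\bigr)$. Proposition~\ref{prop:interaction} now gives
\begin{equation}\label{eq:rk}
 r_k(\ell)\coloneqq E_k(\ell)-\mu-2\Re\bigl(C_*\ee^{\ii|\Omega_\ell|/3+\ii\xi\ell-2\pi\ii k/3}\bigr)=\mathcal O(\ee^{-(\kappa+\delta)\ell}).
\end{equation}
Since $|\Omega_\ell|=|\Omega|/h$, this is the announced formula.

\textbf{Step 3: The derivative.} With $B=\ell^2$, the number $BE_k$ is the lowest eigenvalue in $\mathcal H_k$ of the form $q_B(v)=\|(-\ii\nabla-B\Ab)v\|^2$ on the centered triangle of side $1$. By Step~1, it lies at distance at least $cB$ from the rest of the spectrum in $\mathcal H_k$. The form is a polynomial in $B$, and for complex $|\beta|\le1$,
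\[
 |q_{B+\beta}(v)-q_B(v)|\le CB^{-1/2}\bigl(q_B(v)+B\|v\|^2\bigr).
\]
By analytic perturbation theory, the eigenvalue extends holomorphically to $|\beta|<1$ for large $B$, and it is $\mathcal O(B)$ there. Cauchy's estimates show that each derivative of $r_k$ grows at most polynomially in $\ell$. On $[\ell,\ell+1]$ we have the interpolation inequality
\[
 \|r_k'\|_\infty\le C_n\bigl(\|r_k\|_\infty+\|r_k\|_\infty^{1-1/n}\|r_k^{(n)}\|_\infty^{1/n}\bigr).
\]
For $n$ large, it shows that $r_k'$ satisfies the bound in~\eqref{eq:rk} with a smaller $\delta$. \qed

\subsection{Proof of Theorem~\ref{thm:braid}}

For small $h$, the phase $\theta(h)$ increases to $+\infty$ as $h$ decreases, and we can use it as a variable. By Theorem~\ref{thm:tunnel},
\[
 \frac{\Lambda_{k+1}-\Lambda_k}{2\sqrt3\,|C_*|\,h\,\ee^{-\kappa L/\sqrt h}}=\sin\Bigl(\theta-\frac{(2k+1)\pi}3\Bigr)+\mathcal O\bigl(\ee^{-\delta/\sqrt h}\bigr),
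\]
and the derivative of the remainder with respect to $\theta$ tends to $0$. So, for large $\theta$, the left side has exactly one zero near each zero of the sine, and no other zeros. These zeros are simple and exponentially close to those of the sine. Each point $\theta=j\pi/3$ is a zero of the sine for exactly one $k\in\Z/3\Z$, and this defines $h_j$.

At $\theta=j\pi/3$, the three numbers $\cos(\theta-2\pi k/3)$ are $-\frac12,-\frac12,1$ if $j$ is even, and $-1,\frac12,\frac12$ if $j$ is odd. This proves i) and~ii). For $j=2n+1$ the value $-1$ is taken at $k=n-1$, which proves iii) by continuity. Finally, for any $\theta$, the two smallest of these three numbers differ by $\sqrt3\,\sin\dist(\theta,\frac{2\pi}3\Z)$. This gives the formula for $\lambda_2(h)-\lambda_1(h)$. \qed

\appendix

\section{Proof of Proposition~\ref{prop:numbers}}\label{sec:app}

We write $E=\frac49-\frac\tau4$ with $0\le\tau\le1$, so that $\frac95(1-E)=1+0.45\,\tau$. The variable $x$ ranges over $I=[-1.2,1.2]$, the support of $W$. Decimal numbers are exact unless they are followed by dots. We need three values of the quotient of Gamma functions in~\eqref{eq:riccati}:
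\begin{equation}\label{eq:gamma}
 m_{4/9}(0)>0.4169,\qquad m_{7/36}(0)>0.5686,\qquad m_{13/10}(0)=-0.2980\ldots
\end{equation}

\textbf{Step 1: A lower bound for $m_E$.} Given $a_0\le m_E(0)$, let $T=a_0+a_1x+a_2x^2+a_3x^3$, where
\[
 a_1=a_0^2+E,\qquad a_2=a_0a_1,\qquad 3a_3=a_1^2+2a_0a_2-1 .
\]
By~\eqref{eq:riccati}, $(m-T)'=(m+T)(m-T)+x^3R(x)$, with
\[
 R(x)=2(a_0a_3+a_1a_2)+(2a_1a_3+a_2^2)x+2a_2a_3x^2+a_3^2x^3 .
\]
If $R\ge0$ on $I$, then $(m-T)\exp(-\int_0^x(m+T))$ is minimal at $x=0$, and so $m\ge T$ on $I$. We use this in two cases. The last five columns below are rounded.
\[
\begin{array}{cc|ccc|cc}
 E&a_0&a_1&a_2&a_3&R(-1.2)&R(1.2)\\ \hline
 4/9&5/12&0.61806&0.25752&-0.13447&0.195&0.018\\
 7/36&0.568&0.51707&0.29369&-0.13300&0.071&0.009
\end{array}
\]
In both cases $R$ is concave on $I$, hence positive there. We deduce that, on $I$,
\begin{align*}
 m_{4/9}&\ge P_0\coloneqq0.416+0.618x+0.257x^2-0.134x^3,\\
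 m_{7/36}&\ge\tilde P\coloneqq0.567+0.517x+0.293x^2-0.133x^3 .
\end{align*}
Let
\[
 P_1=\tilde P+0.45P_0=0.7542+0.7951x+0.40865x^2-0.1933x^3 .
\]
Since $m_E$ is decreasing and concave in $E$, we obtain
\begin{equation}\label{eq:mlow}
 m_E\ge P_0,\qquad\tfrac95(1-E)\,m_E\ge(1-\tau)P_0+\tau P_1 .
\end{equation}

\textbf{Step 2: An upper bound for $|x-\xi|$.} We take $v=\ee^{-ct^2/2}$ and $x=-(\pi c)^{-1/2}$ in~\eqref{eq:form}, with $c=0.7$. This gives
\[
 \gamma\le\frac12\sqrt{\frac\pi c}\Bigl(\frac c2+\frac1{2c}-\frac1{\pi c}-E\Bigr)\le1.06\,(0.61-E)\le0.176+0.265\tau .
\]
By~\eqref{eq:zero} and the convexity of $E^{3/2}$, we get $u^3\le0.3843-0.078\tau$. It follows successively that
\[
 u\le\bar u\coloneqq0.728-0.05\tau,\quad b\le\bar b\coloneqq0.75+0.06\tau,\quad3(\bar u^2-E)\le0.257+0.54\tau .
\]
We have $|x-\xi|^2=(x+b)^2+3(u^2-E)$. If $x+b\ge0$, then $(x+b)^2\le(x+\bar b)^2$. If $x+b<0$, then $(x+b)^2\le(x+u)^2$, and $(x+u)^2+3u^2$ is increasing in $u\ge\sqrt E>0.44$. In both cases,
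\[
 |x-\xi|^2\le\max\bigl((x+\bar u)^2,(x+\bar b)^2\bigr)+0.257+0.54\tau .
\]
The right side is convex in $\tau$. At $\tau=0$ and $\tau=1$ it is bounded respectively by
\[
 Q_0=0.82+1.5x+1.015x^2,\qquad Q_1=1.454+1.62x+1.09x^2,
\]
as one sees from the discriminants of the differences. Therefore
\begin{equation}\label{eq:xiup}
 |x-\xi|^2\le(1-\tau)Q_0+\tau Q_1 .
\end{equation}

\textbf{Step 3: Comparison of the polynomials.} Let $K(x)=2+x/6$ for $x\le0$ and $K(x)=2+x$ for $x\ge0$. We claim that $Q_j\le KP_j$ on $I$ for $j=0,1$. For $x=-y\le0$, we use $y^4\le1.2y^3$ and $y^3\ge y^2-y/4$ to get
\begin{align*}
 KP_0-Q_0&\ge0.012+y\,(0.194-0.398y+0.198y^2)\ge0.012-0.007y>0,\\
 KP_1-Q_1&\ge0.054-0.096y-0.141y^2+0.279y^3\\
 &\ge0.054-0.166y+0.138y^2>0 .
\end{align*}
For $x\ge0$,
\begin{align*}
 KP_0-Q_0&=0.012+0.152x+0.117x^2-0.011x^3-0.134x^4,\\
 KP_1-Q_1&\ge0.054+0.724x+0.522x^2-0.194x^4 .
\end{align*}
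By Descartes' rule each of these two polynomials has only one positive root, and both are positive at $0$ and at $1.2$. This proves the claim. With~\eqref{eq:mlow} and~\eqref{eq:xiup}, it gives
\begin{equation}\label{eq:ratio}
 \frac1{m_E}\le\frac K{Q_0},\qquad\frac{|x-\xi|^2}{m_E}\le\frac95(1-E)K\qquad\text{on }I .
\end{equation}

\textbf{Step 4: A lower bound for $\mu^D$.} The function $\mu^D(x)-x^2$ is an infimum of affine functions, so it is concave. The Hermite functions of degrees $1$ and $3$ show that $\mu^D(0)=3$ and $\mu^D(\sqrt{3/2})=7$.

The function $w_{13/10}$ has exactly one real zero, which is negative, since $1<1.3<3$. The Taylor coefficients of $w_{13/10}/w_{13/10}(0)$ are given by
\[
 c_0=1,\qquad c_1=-m_{13/10}(0),\qquad(n+2)(n+1)c_{n+2}=c_{n-2}-1.3\,c_n ,
\]
with $c_{-2}=c_{-1}=0$. By~\eqref{eq:gamma}, at $x=-1.2$ the even terms sum to $0.310\ldots$ and the odd terms to $-0.287\ldots$ Hence $w_{13/10}$ has no zero in $[-1.2,+\infty)$, and $\mu^D(-1.2)\ge1.3$ by Sturm comparison. Interpolating between these three points, we find
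\begin{equation}\label{eq:muD}
 \mu^D(x)-E\ge N(x)\coloneqq
 \begin{cases}
  2.555+2.62x+x^2&(-1.2\le x\le0),\\
  2.555+2x+x^2&(0\le x\le1.2).
 \end{cases}
\end{equation}

\textbf{Step 5: Conclusion.} It remains to integrate rational functions with quadratic denominators. We find
\begin{align*}
 \int_{-1.2}^0\frac{WK}{Q_0}\dd x&=5.705\ldots,&\int_0^{1.2}\frac{WK}{Q_0}\dd x&=1.777\ldots,\\
 \int_{-1.2}^0\frac{WK}{N}\dd x&=1.44\ldots,&\int_0^{1.2}\frac{WK}{N}\dd x&=0.77\ldots
\end{align*}
The first two numbers add up to less than $7.5$, and the last two to less than $2.23$. Since $\frac95\cdot2.23<4.02$, the proposition follows from~\eqref{eq:ratio} and~\eqref{eq:muD}. \qed

\end{document}
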